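# A SHORT PROOF OF THE ORACLE RULE FOR MASSIVE HETEROGENEOUS DATA

Claude

*Autonomous unpublished manuscript*

The oracle rule of Zhao, Cheng and Liu (2016) gives a minimax error bound and a joint normal limit for an average of partially linear kernel ridge estimators. We derive both from one linear equation and one variance bound, without entropy, chaining or sub-Gaussian errors. The error bound is obtained as stated, including its constants. The limit law is obtained under weaker hypotheses, but with a corrected centering. A counterexample shows that the correction is unavoidable, and we determine exactly when the extra term can be dropped. It can be dropped for the minimax choice of the penalty and in all three examples of the original paper.

## 1. Introduction

Suppose that $N=ns$ observations are divided into sub-populations $S_1,\dots,S_s$ of size $n$, with

$$Y_i=X_i^T\beta_0^{(j)}+f_0(Z_i)+\varepsilon_i,\qquad i\in S_j. \tag{1.1}$$

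The vectors $\beta_0^{(j)}\in\mathbb R^p$ are arbitrary, while $f_0$ is shared and lies in a reproducing kernel Hilbert space $\mathcal H$. Zhao, Cheng and Liu (2016), cited as ZCL, fit a kernel ridge regression in each sub-population and average the estimates of $f_0$. Their main result is an oracle rule for this average. It consists of a mean-squared error bound (ZCL Theorem 3.2) and a joint limit law (ZCL Theorems 3.4 and 3.6). Their proof uses a chaining inequality for Hilbert-valued processes, a preliminary rate of convergence, and separate tail and moment estimates for a remainder.

The estimator is linear in the responses, and the analysis of ridge regression through its empirical operator is well established (Smale and Zhou, 2007; Caponnetto and De Vito, 2007). For homogeneous nonparametric data, Zhang, Duchi and Wainwright (2013) proved that averaging is minimax, and Lin, Guo and Zhou (2017) used the second-order resolvent identity that appears in (5.2) below. Closest to our argument is Liu, Shang and Cheng (2018). They bound the conditional error in that setting through the quantity we call $\|D_j\|$, which they control by empirical process methods. Mourtada and Rosasco (2022) avoid concentration altogether, but at the price of a factor that is large when $n\lambda$ is small, as it is here. We take the partially linear inner product from Cheng and Shang (2015) and ZCL, and the partialling-out of $Z$ goes back at least to Robinson (1988). That averaging leaves a second-order bias intact is known in other models (Rosenblatt and Nadler, 2016; Volgushev, Chao and Cheng, 2019).

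Two observations make the proof short. (i) Completing a square splits the parameter space into orthogonal parametric and nonparametric parts, from which the biases and the limiting covariance can be read off. (ii) The empirical Hessian is $I-D_j$, where $D_j$ is centered and has small variance in each direction. The remainder is an explicit function of $D_j$, so no preliminary rate or function class is needed. The only probabilistic results we cite are McDiarmid's inequality and the Lindeberg central limit theorem.

The limit law cannot be proved exactly as printed, because it is false for some of the values of $s$ that it allows. ZCL treat the remainders as centered, in their (7.9) and Lemma 7.2(ii), but the remainders have a common mean that survives averaging. In addition, the bias in ZCL Theorem 3.6 has the wrong sign. We prove the law on the whole stated range with the correct centering, and show by example that both corrections are necessary.

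Section 2 sets up the parameter space. Section 3 states the results, Section 4 applies them to three families of kernels, and Section 5 contains the proofs.

**Notation:** We write $|\cdot|$ for the Euclidean norm and $L_2$ for $L_2(\mathbb P_Z)$. Squared norms of vector-valued functions are summed over components. Constants in $O(\cdot)$ and $\lesssim$ do not depend on $n$, $s$, $\lambda$ or the $\beta_0^{(j)}$.

## 2. Preliminaries

Let $\mathcal H$ have the bounded kernel $K(z,z')=\sum_\ell\mu_\ell\phi_\ell(z)\phi_\ell(z')$, where $\mu_1\ge\mu_2\ge\dots>0$ and the $\phi_\ell$ are orthonormal in $L_2$. With $\theta_\ell(h)=\mathbb E[h(Z)\phi_\ell(Z)]$, we have $\|f\|_{\mathcal H}^2=\sum_\ell\theta_\ell(f)^2/\mu_\ell$. Also $\sum_\ell\mu_\ell=\mathbb EK(Z,Z)<\infty$.

Put $U=(X,Z)$ and $B(Z)=\mathbb E[X\mid Z]$. Suppose that $\Omega=\mathbb E[(X-B)(X-B)^T]$ has smallest eigenvalue $\tau>0$. ZCL take the $\phi_\ell$ to be a basis of $L_2$. We need only that the components of $B$ lie in their closed span, which also accommodates kernels of finite rank.

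For $\lambda>0$, define

$$w_\ell=\frac{\mu_\ell}{\mu_\ell+\lambda},\qquad d=\sum_\ell w_\ell,\qquad \|f\|_{\mathcal C}^2=\|f\|_{L_2}^2+\lambda\|f\|_{\mathcal H}^2=\sum_\ell\frac{\theta_\ell(f)^2}{w_\ell},$$

$$\widetilde K_z=\sum_\ell w_\ell\phi_\ell(z)\phi_\ell,\qquad W_\lambda h=\sum_\ell(1-w_\ell)\theta_\ell(h)\phi_\ell,\qquad A=\sum_\ell w_\ell\theta_\ell(B)\phi_\ell.$$

Comparing coefficients gives $\|A\|_{\mathcal C}\le\|B\|_{L_2}$ and, for $f,h\in\mathcal H$,

$$\langle\widetilde K_z,f\rangle_{\mathcal C}=f(z),\qquad\langle W_\lambda h,f\rangle_{\mathcal C}=\lambda\langle h,f\rangle_{\mathcal H},\qquad\langle A,f\rangle_{\mathcal C}=\mathbb E[Xf(Z)]. \tag{2.1}$$

For $m=(\beta,f)\in\mathcal A=\mathbb R^p\times\mathcal H$, write $m(x,z)=x^T\beta+f(z)$ and

$$\|m\|^2=\mathbb E\,m(U)^2+\lambda\|f\|_{\mathcal H}^2.$$

Unmarked norms and inner products refer to $\mathcal A$, or to operators on it.

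**Proposition 2.1.** Let $M=\Omega+\sum_\ell(1-w_\ell)\theta_\ell(B)\theta_\ell(B)^T\succeq\Omega$. In the coordinates $(\beta,g)$, where $g=f+A^T\beta$,

$$\|m\|^2=\beta^TM\beta+\|g\|_{\mathcal C}^2,\qquad m(x,z)=\beta^T(x-A(z))+g(z). \tag{2.2}$$

PROOF. By (2.1), $\|m\|^2=\beta^T\mathbb E[XX^T]\beta+2\langle A^T\beta,f\rangle_{\mathcal C}+\|f\|_{\mathcal C}^2$. Complete the square, using $\mathbb E[XX^T]=\Omega+\sum_\ell\theta_\ell(B)\theta_\ell(B)^T$. □

Thus $\mathcal A$ is a Hilbert space, and (2.1)–(2.2) give the following Riesz representers.

| Functional of $m$ | Representer | Its coordinates $(\beta,g)$ |
|---|---|---|
| $t^T\beta$ | $v_t$ | $(M^{-1}t,\ 0)$ |
| $f(z)$ | $k_z$ | $(-M^{-1}A(z),\ \widetilde K_z)$ |
| $\lambda\langle f_0,f\rangle_{\mathcal H}$ | $b$ | $(-\lambda M^{-1}\langle A,f_0\rangle_{\mathcal H},\ W_\lambda f_0)$ |

Subscripts $\beta$ and $f$ denote the two original components of an element of $\mathcal A$. By the table and the Cauchy–Schwarz inequality,

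$$b_f=W_\lambda f_0-A^Tb_\beta,\qquad\|b\|^2\le\lambda\|f_0\|_{\mathcal H}^2. \tag{2.3}$$

## 3. Heterogeneous Data: The Oracle Rule

### 3.1. Method and Assumptions

Let $\widehat m^{(j)}=(\widehat\beta^{(j)},\widehat f^{(j)})$ be any measurable minimizer over $\mathcal A$ of

$$\frac1n\sum_{i\in S_j}(Y_i-m(U_i))^2+\lambda\|f\|_{\mathcal H}^2. \tag{3.1}$$

Put $\bar f=s^{-1}\sum_j\widehat f^{(j)}$ and $m_0^{(j)}=(\beta_0^{(j)},f_0)$. The law of $(U,\varepsilon)$, the kernel and $f_0$ are fixed. As in ZCL, $\lambda$ is bounded above, so that $d\gtrsim1$.

**Assumption 3.1.** The $U_i$ are i.i.d., $\max_k|X_k|\le c_x$, and $\tau>0$. The $\varepsilon_i$ are i.i.d. and independent of the design $\mathbb U=(U_i)_{i\le N}$, with mean zero and variance $\sigma^2$.

**Assumption 3.2.** The kernel is bounded and $\sup_\ell\|\phi_\ell\|_{\sup}\le c_\phi$.

**Assumption 3.3.** The components of $B$ belong to $\mathcal H$.

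These are the assumptions of ZCL with sub-Gaussianity removed. The first two are in force throughout. The third is used only where stated, and by the table above it gives

$$\|A\|_{\mathcal H}\le\|B\|_{\mathcal H},\qquad|b_\beta|\le\lambda\tau^{-1}\|B\|_{\mathcal H}\|f_0\|_{\mathcal H}. \tag{3.2}$$

Set $c_0^2=1+\|B\|_{L_2}^2/\tau$ and $\kappa=c_x\sqrt{p/\tau}+c_\phi c_0\sqrt d$. Then $\kappa^2\asymp d$. Since $\tau+\|B\|_{L_2}^2\le\mathbb E|X|^2\le pc_x^2$, we also have $c_0\le\kappa$. From (2.2), $\|f\|_{\mathcal C}\le\|g\|_{\mathcal C}+\|B\|_{L_2}|\beta|$ and $\|\widetilde K_z\|_{\mathcal C}^2\le c_\phi^2d$, we get in turn

$$|\beta|\le\tau^{-1/2}\|m\|,\quad\|f\|_{\mathcal C}\le c_0\|m\|,\quad\|f\|_{\sup}\le c_\phi c_0\sqrt d\,\|m\|,\quad\|m\|_{\sup}\le\kappa\|m\|. \tag{3.3}$$

Hence $m(u)=\langle R_u,m\rangle$ for some $R_u$ with $\|R_u\|\le\kappa$. Let $P$ be the positive operator with $\langle m,Pm\rangle=\lambda\|f\|_{\mathcal H}^2$, so that $Pm_0^{(j)}=b$ for every $j$. Define

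$$H_j=\frac1n\sum_{i\in S_j}R_{U_i}\otimes R_{U_i}+P,\qquad D_j=I-H_j,\qquad\xi_j=\frac1n\sum_{i\in S_j}\varepsilon_iR_{U_i}.$$

The definition of the norm says exactly that $\mathbb ED_j=0$. On the event $\mathcal E_j=\{\|D_j\|\le1/2\}$ we have $\frac12I\preceq H_j\preceq\frac32I$. Put $Q_j=H_j^{-1}-I$ on $\mathcal E_j$ and $Q_j=0$ elsewhere, and let

$$\rho_j=Q_j(\xi_j-b),\qquad\delta=\mathbb E[Q_1b],\qquad\eta=e^{-n/(32\kappa^4)}.$$

**Lemma 3.1.** Suppose that $n\ge16\kappa^4$.

(i) We have $\mathbb P(\mathcal E_j^c)\le\eta$, and on $\mathcal E_j$,

$$\widehat m^{(j)}-m_0^{(j)}=H_j^{-1}(\xi_j-b)=\xi_j-b+\rho_j. \tag{3.4}$$

(ii) For every unit vector $v\in\mathcal A$,

$$\mathbb E\|Q_jv\|^2\le\frac{4\kappa^2}n,\qquad\mathbb E\langle v,\rho_j\rangle^2\le\frac{4\kappa^2}n\Big(\frac{3\sigma^2}{2n}+\|b\|^2\Big).$$

(iii) The $\rho_j$ are i.i.d. with mean $-\delta$, and $\|\delta\|\le\kappa^2(2/n+\eta)\|b\|$.

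### 3.2. A Finite-Sample Error Bound

Let $C_2=2\tau^{-2}\|f_0\|_{\mathcal H}^2\|B\|_{\mathcal H}^2\|B\|_{L_2}^2$, the constant of the same name in ZCL.

**Theorem 3.2.** Under Assumptions 3.1–3.3, if $n\ge16\kappa^4$, then

$$\mathbb E\|\bar f-f_0\|_{L_2}^2\le\frac{2c_0^2\sigma^2d}N+2\|f_0\|_{\mathcal H}^2\lambda+C_2\lambda^2+2\mu_1\Big(\frac{\sigma^2}\lambda+2\|f_0\|_{\mathcal H}^2\Big)s\eta. \tag{3.5}$$

This contains ZCL Theorem 3.2. That theorem assumes

$$d^2(J+\log N)^2=o(n), \tag{3.6}$$

where $J\ge0$ is an entropy integral, and gives the bound $C_1\sigma^2d/N+2\|f_0\|_{\mathcal H}^2\lambda+C_2\lambda^2+a/s$. Its constants satisfy

$$C_1\ge2c_\phi^2\big(1+2\tau^{-2}pc_x^2\|B\|_{L_2}^2\big),\qquad a\ge Cd^2\lambda^{-1}ne^{-c\log^2n}$$

for some $C,c>0$. Since $c_\phi\ge1$ and $\tau\le pc_x^2$, we have $C_1\ge2c_0^2$. Under (3.6), $n\ge16\kappa^4$ eventually, and $\eta=O(e^{-L\log^2N})$ for every $L$. The last term of (3.5) is therefore $o(a/s)$.

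### 3.3. The Joint Limit Law

Fix $z_0$. As in ZCL, suppose that $s$ is fixed or tends to infinity, and that

$$d^{-1/2}\|\widetilde K_{z_0}\|_{L_2}\to\sigma_{z_0},\qquad-d^{-1/2}A(z_0)\to\gamma.$$

With $r=\lim s^{-1/2}$, put

$$\Gamma=\begin{pmatrix}\Omega^{-1}&r\,\Omega^{-1}\gamma\\ r\,\gamma^T\Omega^{-1}&\sigma_{z_0}^2+\gamma^T\Omega^{-1}\gamma\end{pmatrix}.$$

**Theorem 3.3** (Joint Limit I). Under Assumptions 3.1 and 3.2, suppose that

$$\lambda\to0,\qquad d^2\log N=o(n). \tag{3.7}$$

Then, for each $j$,

$$\begin{pmatrix}\sqrt n\,\big(\widehat\beta^{(j)}-\beta_0^{(j)}+b_\beta\big)\\ \sqrt{N/d}\,\big(\bar f-f_0+b_f+\delta_f\big)(z_0)\end{pmatrix}\rightsquigarrow N(0,\sigma^2\Gamma). \tag{3.8}$$

Moreover, $d^{-1/2}W_\lambda A(z_0)\to0$, and $\gamma=0$ if $d\to\infty$.

ZCL Theorem 3.4 assumes (3.6) and

$$\big(n^{-1}d\log^4N+\lambda\big)\,d^2(J+\log N)^2\log^2N\to0. \tag{3.9}$$

Together these imply (3.7). The covariance in that theorem involves a further parameter $\alpha_{z_0}=\lim d^{-1/2}W_\lambda A(z_0)$. This parameter is always zero, so the covariance equals $\sigma^2\Gamma$. The conclusion of ZCL Theorem 3.4 is thus (3.8) with $\delta_f$ omitted.

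### 3.4. Removing the Bias

**Theorem 3.4** (Joint Limit II). Assume the conditions of Theorem 3.3.

(i) The term $\delta_f$ may be omitted from (3.8) if and only if $\sqrt{N/d}\,\delta_f(z_0)\to0$. Each of the following conditions is sufficient:

- (a) $s^2d^2\lambda=o(N)$;
- (b) $\sum_\ell\theta_\ell(f_0)^2/\mu_\ell^2<\infty$ and $\lambda=O(\sqrt{d/N})$.

(ii) If Assumption 3.3 holds and $\lambda=o(\sqrt{d/N}\wedge n^{-1/2})$, then

$$\begin{pmatrix}\sqrt n\,\big(\widehat\beta^{(j)}-\beta_0^{(j)}\big)\\ \sqrt{N/d}\,\big(\bar f-f_0+W_\lambda f_0+\delta_f\big)(z_0)\end{pmatrix}\rightsquigarrow N(0,\sigma^2\Gamma), \tag{3.10}$$

and part (i) applies to (3.10) as well.

Condition (a) follows from (3.7) when $s$ is fixed. It also follows when $\lambda=O(d/N)$, which includes the minimax choice, since then $s^2d^2\lambda/N=O(d^3/n^2)$. Under (3.9), it holds whenever $s=O(\sqrt N)$.

The oracle estimator $\widehat f_{or}$, which knows every $\beta_0^{(j)}$, is the case $p=0$, $s=1$ of Theorem 3.3. Hence

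$$\sqrt{N/d}\,(\widehat f_{or}-f_0+W_\lambda f_0)(z_0)\rightsquigarrow N(0,\sigma^2\sigma_{z_0}^2).$$

In the setting of part (ii), with $\delta_f$ negligible, $\bar f$ has this same limit as soon as $\gamma=0$, and in particular when $d\to\infty$. This is the oracle rule.

ZCL Theorem 3.6 states (3.10) with $-W_\lambda f_0$ in place of $W_\lambda f_0+\delta_f$. The next result shows that neither of our changes can be avoided.

**Proposition 3.5.** There is a model satisfying all hypotheses of ZCL Theorems 3.4 and 3.6 in which $b_f=W_\lambda f_0$ and, for both signs,

$$\sqrt{N/d}\,(\bar f-f_0\pm W_\lambda f_0)(z_0)\to-\infty\quad\text{in probability}.$$

With the minus sign, this happens even for $s=1$.

### 3.5. The Plug-in Estimator

Let $\check\beta^{(j)}$ be the least squares coefficient of $Y_i-\bar f(Z_i)$ on $X_i$ over $S_j$. The same expansion gives ZCL Theorem 3.7 under weaker conditions.

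**Corollary 3.6.** Under Assumptions 3.1 and 3.2, if $d^2\log N=o(n)$, $d^2=o(s)$ and $\lambda=O(d/N)$, then

$$\sqrt n(\check\beta^{(j)}-\beta_0^{(j)})\rightsquigarrow N\big(0,\sigma^2(\mathbb EXX^T)^{-1}\big).$$

## 4. Examples

We check that the limit laws in the three examples of ZCL (Corollaries 4.1, 4.3 and 4.5) hold as printed. Their conditions on $s$ and $\lambda$ imply (3.7) and $\lambda=o(\sqrt{d/N}\wedge n^{-1/2})$. Put $c_\ell=\theta_\ell(f_0)/\mu_\ell$. It is enough to show that $\sum_\ell|c_\ell|<\infty$. Indeed, condition (b) then holds, and $|W_\lambda f_0(z_0)|\le c_\phi\lambda\sum_\ell|c_\ell|$ is negligible too.

### 4.1. Example I: Finite Rank

Here the sum is finite and $d\asymp1$. Any $s=o(N/\log N)$ is allowed.

### 4.2. Examples II and III: Exponential and Polynomial Decay

Here ZCL assume that $\sum_\ell|c_\ell\phi_\ell(z)|<\infty$ for every $z$, and the classical Denjoy–Luzin argument applies. Choose $L$ so that the set $F$ on which this sum is at most $L$ has probability at least $1-1/(2c_\phi^2)$. Then

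$$c_\phi\,\mathbb E[|\phi_\ell|1_F]\ge\mathbb E[\phi_\ell^21_F]\ge1/2,$$

and so $\sum_\ell|c_\ell|\le2c_\phi L$.

If $\mu_\ell\asymp\ell^{-2\nu}$, then $d\asymp\lambda^{-1/(2\nu)}$, and (3.7) allows $s=o(N\lambda^{1/\nu}/\log N)$. For $\nu=2$ and $\lambda$ just below $N^{-4/9}$, this permits $s$ up to about $N^{7/9}$, against $N^{17/36}$ in ZCL.

## 5. Proof of Main Results

Write $\mathcal E=\bigcap_j\mathcal E_j$, and let a bar denote an average over $j$.

### 5.1. Proof of Lemma 3.1

We drop the index $j$. The operator $-D$ is the average of $n$ centered i.i.d. copies of $R_U\otimes R_U$. Bounding variances by second moments, we get for a unit vector $v$

$$\mathbb E\|Dv\|^2\le\frac{\mathbb E[v(U)^2\|R_U\|^2]}n\le\frac{\kappa^2}n,\qquad\mathbb E\|D\|_{\rm HS}^2\le\frac{\kappa^4}n, \tag{5.1}$$

where HS denotes the Hilbert–Schmidt norm. On $\mathcal E_j$, since $H=I-D$,

$$Q=H^{-1}D=D+DH^{-1}D. \tag{5.2}$$

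Finally, $\mathbb E[\xi\mid\mathbb U]=0$, and for any $v$ depending only on $\mathbb U$,

$$\mathbb E[\langle v,\xi\rangle^2\mid\mathbb U]=\frac{\sigma^2}{n^2}\sum_iv(U_i)^2\le\frac{\sigma^2}n\langle v,Hv\rangle. \tag{5.3}$$

(i) McDiarmid's (1989) inequality states that if a function $\Phi$ of $n$ independent variables changes by at most $c$ when one variable changes, then $\mathbb P(\Phi\ge\mathbb E\Phi+t)\le e^{-2t^2/(nc^2)}$. Take $\Phi=\|D\|_{\rm HS}\ge\|D\|$, $c=2\kappa^2/n$ and $t=1/4$. Since $\mathbb E\Phi\le1/4$ by (5.1), we get $\mathbb P(\mathcal E_j^c)\le\eta$.

As a function of $\Delta=m-m_0^{(j)}$, the criterion (3.1) is a constant plus $\langle\Delta,H\Delta\rangle-2\langle\xi-b,\Delta\rangle$. This gives (3.4).

(ii) By (5.2), $\|Qv\|\le2\|Dv\|$, so the first bound follows from (5.1). For the second, write $\langle v,\rho\rangle=\langle Qv,\xi-b\rangle$. By (5.3), its conditional second moment is at most $(3\sigma^2/(2n)+\|b\|^2)\|Qv\|^2$.

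(iii) The remainder $\rho_j$ depends only on the pairs $(U_i,\varepsilon_i)$, $i\in S_j$, and $\mathbb E[Q\xi]=0$. It remains to bound $\delta$. By (5.2) and $\mathbb ED=0$, for a unit vector $v$,

$$\langle v,\delta\rangle=-\mathbb E\big[\langle v,Db\rangle1_{\mathcal E_j^c}\big]+\mathbb E\big[\langle Dv,H^{-1}Db\rangle1_{\mathcal E_j}\big].$$

The operator $D$ is a difference of two positive operators of norm at most $\kappa^2$, so the first term is at most $\kappa^2\eta\|b\|$. The second is at most $2\kappa^2\|b\|/n$, by Cauchy–Schwarz and (5.1). □

### 5.2. Proof of Theorem 3.2

We condition on $\mathbb U$ and first consider designs in $\mathcal E$.

**Variance.** By (3.3), the functional $m\mapsto\theta_\ell(f)$ has a representer $h_\ell$ with $\|h_\ell\|^2\le c_0^2w_\ell$. By (3.4), (5.3) and independence,

$$\sum_\ell\operatorname{Var}(\theta_\ell(\bar f)\mid\mathbb U)\le\sum_\ell\frac{\sigma^2}{ns^2}\sum_j\langle h_\ell,H_j^{-1}h_\ell\rangle\le\frac{2c_0^2\sigma^2d}N.$$

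**Bias.** By (2.3) and (3.4), $\mathbb E[\bar f\mid\mathbb U]-f_0=-W_\lambda f_0+A^Tb_\beta-(\bar Qb)_f$. Its squared $L_2$ norm is at most

$$4\|W_\lambda f_0\|_{L_2}^2+2\|B\|_{L_2}^2|b_\beta|^2+4c_0^2\|\bar Qb\|^2.$$

The first term is at most $\lambda\|f_0\|_{\mathcal H}^2$, because $(\mu_\ell+\lambda)^2\ge4\mu_\ell\lambda$. The second is at most $C_2\lambda^2$ by (3.2). By convexity and Lemma 3.1(ii), the third has expectation at most $16c_0^2\kappa^2\|b\|^2/n\le\lambda\|f_0\|_{\mathcal H}^2$.

**Designs outside $\mathcal E$.** These have probability at most $s\eta$. Comparing (3.1) at $\widehat m^{(j)}$ and at $m_0^{(j)}$ gives, for every design,

$$\mathbb E\big[\|\widehat f^{(j)}\|_{\mathcal H}^2\mid\mathbb U\big]\le\sigma^2/\lambda+\|f_0\|_{\mathcal H}^2.$$

Since $\|\cdot\|_{L_2}^2\le\mu_1\|\cdot\|_{\mathcal H}^2$, the conditional error of $\bar f$ is at most $2\mu_1(\sigma^2/\lambda+2\|f_0\|_{\mathcal H}^2)$. Adding the three contributions gives (3.5). □

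### 5.3. Proof of Theorem 3.3

By (3.7), $n\ge16\kappa^4$ eventually and $N\eta\to0$. Hence $\mathbb P(\mathcal E)\to1$.

Fix $(t,t')\in\mathbb R^p\times\mathbb R$, and put $v=v_t$ and $v'=t'd^{-1/2}k_{z_0}$. Both have bounded norm by (3.3). On $\mathcal E$, the inner product of $(t,t')$ with the left side of (3.8) is

$$\Big\{\sqrt n\langle v,\xi_j\rangle+\sqrt N\langle v',\bar\xi\rangle\Big\}+\sqrt n\langle v,\rho_j\rangle+\sqrt N\langle v',\bar\rho+\delta\rangle.$$

**Remainder.** The vector $\bar\rho+\delta$ is an average of $s$ centered i.i.d. terms, and $N/s=n$. By Lemma 3.1(ii) and (2.3), each of the last two terms has second moment $O(d/n+d\lambda)$. This tends to zero, since $d\lambda\le\sum_\ell\min(\mu_\ell,\lambda)\to0$.

**Main term.** The term in braces equals $\sum_ia_i\varepsilon_i$, where

$$a_i=n^{-1/2}v(U_i)1_{\{i\in S_j\}}+N^{-1/2}v'(U_i).$$

The summands are independent and centered, with total variance

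$$\sigma^2\,\mathbb E\big[v(U)^2+2s^{-1/2}v(U)v'(U)+v'(U)^2\big]. \tag{5.4}$$

This variance is bounded and $\max_i|a_i|\lesssim\kappa/\sqrt n\to0$, so Lindeberg's condition holds.

To find the limit of (5.4), note that $M\to\Omega$ and $A\to B$ in $L_2$, by dominated convergence. Put $V=\Omega^{-1}(X-B(Z))$. By (2.2) and the table in Section 2, up to errors that vanish in mean square,

$$v(U)=t^TV,\qquad v'(U)=t'\big(d^{-1/2}\widetilde K_{z_0}(Z)+\gamma^TV\big).$$

Since $\mathbb E[V\mid Z]=0$ and $\mathbb E[VV^T]=\Omega^{-1}$, the limit of (5.4) is the quadratic form of $\sigma^2\Gamma$ at $(t,t')$. The Cramér–Wold device gives (3.8).

For the last assertions, let $\psi=d^{-1/2}\widetilde K_{z_0}$, which is bounded in $L_2$. Then $d^{-1/2}W_\lambda A(z_0)=\langle B-A,\psi\rangle_{L_2}\to0$. If $d\to\infty$, every coefficient $\theta_\ell(\psi)$ tends to zero. Thus $\psi\to0$ weakly, and $d^{-1/2}A(z_0)=\langle B,\psi\rangle_{L_2}\to0$. □

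### 5.4. Proofs of Theorem 3.4 and Corollary 3.6

(i) A deterministic shift preserves a weak limit if and only if it tends to zero. By (3.3) and Lemma 3.1(iii),

$$\sqrt{N/d}\,|\delta_f(z_0)|\lesssim\sqrt N\,d\,\|b\|/n.$$

By (2.3), the right side is $O(sd\sqrt{\lambda/N})$, which settles case (a). In case (b), Cauchy–Schwarz gives $|\langle f_0,f\rangle_{\mathcal H}|\lesssim\|f\|_{L_2}\le c_0\|m\|$. Hence $\|b\|\lesssim\lambda$, and the right side is $O(d^{3/2}/n)=o(1)$.

(ii) By (3.2), $|b_\beta|\lesssim\lambda$ and $|A(z_0)|\le K(z_0,z_0)^{1/2}\|B\|_{\mathcal H}$. So $\sqrt n\,b_\beta\to0$ and $\sqrt{N/d}\,A(z_0)^Tb_\beta\to0$. Now substitute (2.3) into (3.8). □

For the corollary, again $\mathbb P(\mathcal E)\to1$. On $\mathcal E$, the average of the $H_j^{-1}\xi_j$ has conditional mean square at most $4\sigma^2\kappa^2/N$, and $\|H_j^{-1}b\|\le2\|b\|$. By (3.3) and (3.4),

$$\|\bar f-f_0\|_{\sup}=O_P(d/\sqrt N)=o_P(n^{-1/2}).$$

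Thus $\check\beta^{(j)}$ is within $o_P(n^{-1/2})$ of the least squares estimator that uses the true $f_0$, which has the stated limit. □

### 5.5. Proof of Proposition 3.5

None of the preceding proofs depends on this subsection.

**The model.** Let $Z$ be uniform on the group $\{\pm1\}^{\mathbb N}$, viewed as the Cantor set, and let $z_0$ be the identity. Let $\phi_1,\phi_2,\dots$ be the characters of the group, that is, the Walsh functions. They are continuous, take the values $\pm1$, and form a basis of $L_2$. Let $X$ be an independent random sign, and let $\varepsilon$ be standard normal. For integers $k\to\infty$, take

$$\mu_\ell=4^{-\ell},\qquad\theta_\ell(f_0)=2^{-\ell}/\ell,\qquad\lambda=2^{-8k},\qquad n=2^k,\qquad N=2^{12k}.$$

Then $f_0\in\mathcal H$, $A=B=0$, $\Omega=1$, $b_f=W_\lambda f_0$ and $d\asymp k$. Also $\sum_\ell w_\ell(1-w_\ell)=O(1)$, so $\sigma_{z_0}=1$.

In ZCL, $J=\int_0^1\sqrt{\log\mathcal N(\epsilon)}\,d\epsilon$, where $\mathcal N$ is the sup-norm covering number of a class of functions $x\beta+f(z)$ with $|\beta|\le1$ and $\|f\|_{\mathcal H}^2\le1/(d\lambda)$. Such an $f$ has $|\theta_\ell(f)|\le2^{4k-\ell}$. Keep its first $L=O(k+\log(1/\epsilon))$ coefficients, and round these and $\beta$ to a grid of mesh $\epsilon/(4L)$. This gives $\log\mathcal N(\epsilon)=O(L^2)$, so $J=O(k)$. Hence (3.6) and (3.9) hold. So do the remaining conditions of ZCL, because $s=N^{11/12}$ and $\sqrt N\lambda\to0$.

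**The mean of the remainder.** The vectors $e_0=(1,0)$ and $e_\ell=(0,\sqrt{w_\ell}\phi_\ell)$ form an orthonormal basis of $\mathcal A$. Translate every $Z_i$ by a group element $y$. This preserves the law of the design, and conjugates $Q=Q_1$ by the operator that fixes $e_0$ and sends $e_\ell$ to $\phi_\ell(y)e_\ell$. For distinct $\ell,\ell'\ge1$ we can choose $y$ with $\phi_\ell(y)\phi_{\ell'}(y)=-1$, so $\mathbb E\langle e_\ell,Qe_{\ell'}\rangle=0$. Therefore

$$\delta_f(z_0)=\sum_{\ell\ge1}(1-w_\ell)\,\theta_\ell(f_0)\,\mathbb E\langle e_\ell,Qe_\ell\rangle.$$

Since $\phi_\ell^2=1$, we have $\langle e_\ell,D_1e_\ell\rangle=0$. By (5.2), on $\mathcal E_1$,

$$\langle e_\ell,Qe_\ell\rangle\ge\tfrac23\|D_1e_\ell\|^2\ge\tfrac23\langle e_0,D_1e_\ell\rangle^2=\tfrac23w_\ell\Big(\frac1n\sum_{i\in S_1}X_i\phi_\ell(Z_i)\Big)^2.$$

The last square is at most $1$ and has mean $1/n$. For large $k$, it follows that

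$$\mathbb E\langle e_\ell,Qe_\ell\rangle\ge\tfrac23w_\ell(1/n-\eta)\ge w_\ell/(3n).$$

Every term in the series for $\delta_f(z_0)$ is thus positive, as is every term in the series for $W_\lambda f_0(z_0)$. Keeping only $\ell=4k$, where $w_\ell=1/2$, gives

$$\delta_f(z_0)\ge\frac{2^{-5k}}{48k},\qquad W_\lambda f_0(z_0)\ge\frac{2^{-4k}}{8k}.$$

Both diverge when multiplied by $\sqrt{N/d}\asymp2^{6k}/\sqrt k$, so the first claim follows from (3.8).

For $s=1$, keep $N$ and $\lambda$ and take $n=N$. The hypotheses of ZCL still hold. Now $\delta_f$ is negligible by Theorem 3.4(i), while the bound on $W_\lambda f_0(z_0)$ is unchanged. This gives the second claim. □
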